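\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\uzero}{\underline{0}}
\newcommand{\intb}{\partial^{\star}}

\title{A short proof of phase transition in\\ the hard-core model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Galvin and Kahn that
the hard-core model on $\Z^d$ has a phase transition at activities tending
to zero as $d\to\infty$. Write $\mu_M^e$ and $\mu_M^o$ for the hard-core
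measures with activity $\gl$ on $[-M,M]^d\cap\Z^d$, under even and odd
boundary conditions.

\medskip\noindent
{\bf Theorem.} For a suitable constant $C$, all $d\ge2$ and all
$\gl\ge Cd^{-1/4}\log^{1/2}d$,
\[
\lim_{M\to\infty}\mu_M^e(\uzero\in\II)>\lim_{M\to\infty}\mu_M^o(\uzero\in\II).
\]
This range is slightly wider than theirs. We also recover their bound
$(1+\gl)^{-(2-o(1))d}$ on the probability that a site of the disfavored
parity is occupied.
\end{abstract}

\section{Introduction}

The {\em hard-core measure} with {\em activity} $\gl>0$ on a finite graph
chooses an independent set $\II$ with $\Pr(\II=I)$ proportional to
$\gl^{|I|}$. The vertices of $\II$ are called {\em occupied}. On an
infinite graph one asks for measures whose conditional distributions on
finite sets have this form, and there is a {\em phase transition} when
such a measure is not unique.

For $\Z^d$, $d\ge2$, Dobrushin \cite{Do} established a phase transition
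for $\gl$ large in terms of $d$. Galvin and Kahn \cite{GK} showed that
$\gl>Cd^{-1/4}\log^{3/4}d$ suffices. Peled and Samotij \cite{PS}, using
the theory of odd cutsets from \cite{Pe}, gave another proof of a slightly
weaker result and then lowered the bound to $Cd^{-1/3}\log^2d$. Recently
Hadas and Peled \cite{HP} reached $C\log d/d$, by combining an entropy
argument on finite tori with reflection positivity.

Our aim is a simple proof of the results of \cite{GK}, and we do not match
the ranges of \cite{PS} or \cite{HP}. The argument uses no entropy,
reflection positivity or earlier estimates for cutsets.

Let $\Ev$ and $\Od$ be the sets of vertices of $\Z^d$ with even and odd
coordinate sum. For $M\ge1$ put $\gL_M=[-M,M]^d\cap\Z^d$ and
$\intb\gL_M=\gL_M\sm\gL_{M-1}$. Let $\mu_M^e$ be the hard-core measure on
$\gL_M$ conditioned on $\II\supseteq\intb\gL_M\cap\Ev$, and define
$\mu_M^o$ in the same way using $\Od$. Both sequences converge weakly to
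hard-core measures on $\Z^d$ (see \cite{BS}), so the following statement
gives a phase transition.

\begin{thm}\label{T1}
There is a constant $C$ such that, whenever $d\ge2$ and
\begin{equation}\label{lambda}
\gl\ge Cd^{-1/4}\log^{1/2}d,
\end{equation}
we have
$\lim_{M\to\infty}\mu_M^e(\uzero\in\II)>\lim_{M\to\infty}\mu_M^o(\uzero\in\II)$.
\end{thm}

As in \cite{GK}, this comes from an estimate for a single site.

\begin{thm}\label{T2}
There is a constant $C$ such that, for $d\ge2$, $\gl$ satisfying
\eqref{lambda}, $M\ge1$ and any odd $v_0\in\gL_M$,
\begin{equation}\label{crude}
\mu_M^e(v_0\in\II)\le d^{-5}.
\end{equation}
Moreover, as $d\to\infty$, uniformly in $\gl$, $M$ and $v_0$,
\begin{equation}\label{sharp}
\mu_M^e(v_0\in\II)<(1+\gl)^{-(2-o(1))d}.
\end{equation}
Both bounds remain true with the parities exchanged.
\end{thm}

Theorem 1.2 of \cite{GK} is \eqref{sharp} for
$\gl=\omega(d^{-1/4}\log^{3/4}d)$.

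To deduce Theorem~\ref{T1}, set
\[
p=\gl/(1+\gl).
\]
We may take $C\ge2$, so that $\gl\ge d^{-1/4}$ and $p\ge1/(d+1)$. Given
that its $2d$ neighbors are unoccupied, the origin is occupied with
probability $p$. So for every $M\ge2$, \eqref{crude} gives
\[
\mu_M^e(\uzero\in\II)\ge p(1-2d^{-4})\ge\frac{7}{8(d+1)}>d^{-5}
\ge\mu_M^o(\uzero\in\II).
\]

The proof of Theorem~\ref{T2} keeps the outline of \cite{GK}, which was
inspired by Sapozhenko \cite{Sa}. One surrounds $v_0$ by a contour, shifts
the configuration inside it by one step, and adds particles in the space
so created. Contours are too numerous for a union bound, so they are
grouped by means of approximations.

The simplification comes from the choice of approximation. Ours is a
single set $Y$ lying between the shifted odd part of the contour's
interior and its even part. Such a set is enough to undo the shift, and
two injections and Jensen's inequality then replace the flow and the
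vertex cover argument of \cite{GK}. Such a set is also easy to find: one
round of sampling, along lines parallel to an axis, replaces their
successive approximations.

Several ingredients have precedents. The set $Y$ is a relative of the
``interior approximations'' of \cite{Pe,PS}. Recovering part of a contour
from the occupied vertices next to it is an idea of \cite{GK}.
Approximation by random sampling goes back to \cite{Sa}, and our use of it
is close in spirit to the ``sparse exposure'' of \cite{HP}.

\bigskip\noindent
{\em Usage}

We write $N(v)$ for the set of neighbors of $v$, and $N(S)$ for
$\bigcup_{v\in S}N(v)$. Distances are graph distances in $\Z^d$, and a set
of vertices is {\em connected} if it induces a connected subgraph. A {\em
unit vector} is one of $\pm e_1,\dots,\pm e_d$. Logarithms are natural,
and constants implied by $O(\cdot)$ are absolute.

\section{Proof of Theorem~\ref{T2}}

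\subsection{Preliminaries}

We need three standard facts. A set is {\em $c$-clustered} if it becomes
connected when any two of its points at distance at most $c$ are joined.

\begin{lemma}\label{count}
At most $(2d+1)^{2cm}$ subsets of $\Z^d$ are $c$-clustered, have size at
most $m$, and contain a given vertex.
\end{lemma}

\begin{proof}
Touring a spanning tree from the given vertex visits the whole set in
fewer than $2m$ jumps of length at most $c$. Pad the tour with jumps of
length zero to make $\lfloor 2m\rfloor$ jumps. Each jump can be made in at
most $(2d+1)^c$ ways.
\end{proof}

A {\em boundary edge} of $W\sub\Z^d$ is an edge with exactly one end in
$W$. The next lemma and its proof follow Tim\'ar \cite{Ti}.

\begin{lemma}\label{conn}
If $W$ and $\Z^d\sm W$ are connected, then so is the set of ends of
boundary edges of $W$.
\end{lemma}

\begin{proof}
Otherwise the boundary edges split into nonempty classes $\Pi_1,\Pi_2$
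such that no unit square has an edge in each class. A square has an even
number of boundary edges, so it has an even number of edges in $\Pi_1$.
The same then holds for every cycle, since cycles are mod 2 sums of
squares. But an edge of $\Pi_1$ and an edge of $\Pi_2$, joined by a path
in $W$ and a path in $\Z^d\sm W$, form a cycle with exactly one edge in
$\Pi_1$.
\end{proof}

Let $\pi_i:\Z^d\to\Z^{d-1}$ be the map that deletes the $i$th coordinate.

\begin{lemma}[Loomis and Whitney \cite{LW}]\label{LW}
For finite $W\sub\Z^d$, $|W|^{d-1}\le\prod_{i=1}^d|\pi_i(W)|$.
\end{lemma}

\subsection{To prove}

We treat odd $v_0$; the other case is the same with the parities exchanged
throughout. It is convenient to occupy all even vertices outside $\gL_M$.
So put $\gL=\gL_{M-1}$ and
\[
\J=\{I\sub\Z^d:\ I\text{ is independent and }I\sm\gL=\Ev\sm\gL\},
\]
and choose $\II\in\J$ according to the measure $\mu$ with $\mu(I)$
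proportional to $\gl^{|I\cap\gL|}$. Every odd vertex of $\intb\gL_M$ has
an even neighbor in $\intb\gL_M$, so $\II\cap\gL_M$ has law $\mu_M^e$. Let
$\J_0=\{I\in\J:v_0\in I\}$. We must bound $\mu(\J_0)$.

By a {\em contour} we mean a finite set $W\ni v_0$ such that $W$ and
$\Z^d\sm W$ are connected and $N(W\cap\Od)\sub W$. Thus each boundary edge
has its even end in $W$. We always write
\[
A=W\cap\Od,\qquad G=W\cap\Ev,\qquad t(W)=|G|-|A|.
\]
Note that $G=N(A)$, because $W$ is connected. For a unit vector $e$ and
$Y\sub\Ev$, say that $(e,Y)$ {\em fits} $W$ if
\[
A+e\ \sub\ Y\ \sub\ G.
\]

In Section~\ref{Con} we attach a contour $W(I)$ to each $I\in\J_0$. The
theorem will follow from the next two lemmas, which are proved in
Sections~\ref{Shifts} and \ref{App} and hold for all $d\ge2$ and $\gl>0$.

\begin{lemma}\label{L1}
{\rm (a)} For each contour $W$,
\[
\mu\{I\in\J_0:W(I)=W\}\le(1+\gl)^{-t(W)}.
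\]
{\rm (b)} For each pair $(e,Y)$ and each $t$,
\[
\mu\{I\in\J_0:\ t(W(I))=t\text{ and }(e,Y)\text{ fits }W(I)\}
\le(1+\gl)^{-pt/2}.
\]
\end{lemma}

\begin{lemma}\label{L2}
For each $t\ge1$ there is a family of at most
$\exp[O(t\,d^{-1/2}\log d)]$ pairs $(e,Y)$ such that, for every contour
$W$ with $t(W)=t$, some member of the family fits $W$.
\end{lemma}

\subsection{Contours}\label{Con}

Let $W$ be a contour and $t=t(W)$. For any unit vector $e$ we have
$A+e\sub G$ and $A-e\sub G$, whence
\begin{equation}\label{gaps}
\{x\in W:x-e\notin W\}=G\sm(A+e),\quad\text{a set of size }t.
\end{equation}
Each line in direction $e_i$ that meets $W$ contains a point of this set
(with $e=e_i$). Since also $W\supseteq N(v_0)$, we get
\begin{equation}\label{proj}
2d-1\le|\pi_i(W)|\le t\qquad(1\le i\le d).
\end{equation}

\begin{prop}\label{WI}
To each $I\in\J_0$ one can attach a contour $W=W(I)\sub\gL$, depending
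only on $I\cap\Od$, so that for every edge $vu$ with $v\in W$ and
$u\notin W$:

\smallskip\noindent
{\rm (i)} neither $v$ nor $u$ is in $I$;

\noindent
{\rm (ii)} $v$ has a neighbor in $I\cap A$;

\noindent
{\rm (iii)} $u$ has a neighbor $z\notin W$ with $N(z)\cap I=\emptyset$.
\end{prop}

\begin{proof}
Let $P$ consist of $N(I\cap\Od)$ and all odd vertices whose neighbors all
lie in $N(I\cap\Od)$. Then $I\cap\Od\sub P$. Also $P\sub\gL$, since even
vertices outside $\gL$ are occupied and each odd vertex outside $\gL$ is
adjacent to one of them. Let $P_0$ be the component of $P$ containing
$v_0$, and let $W$ be the union of $P_0$ and the finite components of
$\Z^d\sm P_0$. As $\Z^d\sm\gL$ is connected, $W\sub\gL$, and both $W$ and
its complement are connected.

If $vu$ is an edge with $v\in W$ and $u\notin W$, then $v\in P_0$ and
$u\notin P_0$, so
\begin{equation}\label{inP}
v\in P\quad\text{and}\quad u\notin P.
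\end{equation}
By the definition of $P$, this forces $v$ to be even. So $W$ is a contour,
$v$ has a neighbor $w\in I$, and $u\notin I$, which gives (i). Since
$w\in P$, \eqref{inP} shows that $vw$ is not a boundary edge, which gives
(ii). Finally, $u\notin P$ has a neighbor $z\notin N(I\cap\Od)$. Then
$z\notin P$, so by \eqref{inP} $zu$ is not a boundary edge, which gives
(iii).
\end{proof}

\subsection{Shifts}\label{Shifts}

Here we prove Lemma~\ref{L1}. Fix $(e,Y)$, and let $\F$ be the set of
$I\in\J_0$ for which $(e,Y)$ fits $W(I)$. For $I\in\F$ and $W=W(I)$ put
\[
I^*=(I\sm W)\cup((I\cap W)+e),\qquad \Gamma=G\sm(A+e).
\]
We call the points of $(I\cap W)+e$ {\em moved}.

By Proposition~\ref{WI}(i), the moved points lie in $W$, and no point of
$I\sm W$ has a neighbor in $W$. If $x\in\Gamma$, then $x-e\notin W$, so
$x-e$ is neither in nor adjacent to $I\cap W$. Hence $x$ is neither moved
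nor adjacent to a moved point. As $\Gamma\sub W\cap\Ev$, it follows that
$\Gamma\cap I^*=\emptyset$ and
\begin{equation}\label{weight}
I^*\cup X\in\J,\qquad \mu(I^*\cup X)=\gl^{|X|}\mu(I)
\qquad\text{for all }X\sub\Gamma.
\end{equation}

\medskip\noindent
{\em Undoing the shift.}
The moved even points form $(I\cap A)+e\sub Y$, and the other even points
of $I^*$ lie outside $W\supseteq Y$. Thus
\begin{equation}\label{evens}
I^*\cap Y=(I\cap A)+e,\qquad (I^*\cap\Ev)\sm Y=(I\cap\Ev)\sm W.
\end{equation}
An odd $y\in I^*$ is moved if and only if $y-e\in Y$. Indeed, if $y$ is
moved, then $y-e\in I\cap G$ has all its neighbors in $A$, by
Proposition~\ref{WI}(i), so $y-e\in A+e\sub Y$. If $y$ is not moved, it
has no neighbor in $W$. So $Y$ tells us which points of $I^*$ are moved,
and the map $I\mapsto I^*$ is injective on $\F$.

\medskip\noindent
{\em Adding particles.}
Define
\[
X_1(I)=G\sm Y,\qquad
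X_2(I)=\{x\in Y:\ x-e\text{ has a neighbor in }(I\cap\Ev)\sm W\}.
\]
Both are subsets of $\Gamma$; for $X_2$ this is because no vertex of $A$
has a neighbor outside $W$. Each point of $X_1(I)$ is therefore an end of
a boundary edge, and Proposition~\ref{WI}(ii) gives
$X_1(I)=N(I\cap A)\sm Y$. In view of \eqref{evens}:

\smallskip
$X_1(I)$ lies in $\Ev\sm Y$ and is determined by $I^*\cap Y$;

$X_2(I)$ lies in $Y$ and is determined by $(I^*\cap\Ev)\sm Y$.

\smallskip\noindent
Fix $i\in\{1,2\}$, and let $J=I^*\cup X$ with $X\sub X_i(I)$. Adding $X$
does not alter the part of $I^*$ that determines $X_i(I)$. So from $J$ we
recover $X_i(I)$, then $I^*=J\sm X_i(I)$, and then $I$ and $X$. Thus
$(I,X)\mapsto J$ is injective, and \eqref{weight} yields
\begin{equation}\label{inj}
\sum_{I\in\F}\mu(I)(1+\gl)^{|X_i(I)|}\le1\qquad(i=1,2).
\end{equation}

For part (a) of the lemma, take any $e$, and take $Y=A+e$ and $i=1$. If
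$W(I)=W$, then $I\in\F$ and $|X_1(I)|=t(W)$, so (a) follows from
\eqref{inj}.

For (b), let $\F_t=\{I\in\F:t(W(I))=t\}$. This event depends only on
$\II\cap\Od$. Condition on a value of $\II\cap\Od$ for which it holds,
thereby fixing $W$. An even vertex with no occupied neighbor is now
occupied with probability $p$ if it is in $\gL$, and with probability 1 if
not. For $x\in Y\sm(A+e)$ we have $x\in W$ and $x-e\notin W$, so by
Proposition~\ref{WI}(iii), $x-e$ is adjacent to such a vertex outside $W$.
Hence $x\in X_2(\II)$ with probability at least $p$, and
\[
\Ex\big[\,|X_1|+|X_2|\ \big|\ \II\cap\Od\,\big]
\ge|G\sm Y|+p\,|Y\sm(A+e)|\ge pt.
\]
By Jensen's inequality, the conditional expectation of
$\frac12[(1+\gl)^{|X_1|}+(1+\gl)^{|X_2|}]$ is at least $(1+\gl)^{pt/2}$.
Averaging the two inequalities \eqref{inj} therefore gives
$\mu(\F_t)(1+\gl)^{pt/2}\le1$. \qed

\subsection{Approximation}\label{App}

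Here we prove Lemma~\ref{L2}. Fix a contour $W$ with $t(W)=t$, and set
$q=d^{-1/2}$. Let $B$ be the set of ends of boundary edges of $W$, and let
\[
L=\{y:\ \text{exactly one of }y,\ y-e_1\text{ is in }W\}\sub B.
\]
By \eqref{gaps}, applied with $e=\pm e_1$, we have $|L|=2t$. We will find
a pair that fits $W$ and is described by $O(qt)$ points of $B$, and then
count the possible descriptions.

\medskip\noindent
{\em Sampling.}
A {\em line} will mean a translate of $\Z e_1$, so each line is adjacent
to $2d-2$ others. Mark lines independently with probability $q$. Let $R$
be the union of the marked lines and the lines with no marked neighbor.
(This is the usual random construction of a dominating set \cite{AS}.)
Then every vertex has a neighbor in $R$, and lies in $R$ with probability
at most $q+(1-q)^{2d-2}\le q+e^{-\sqrt d}\le2q$.

Independently, choose a unit vector $e$ uniformly at random, and put
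\[
S=L\cap R,\qquad T=(A+e)\sm N(A\cap R),\qquad Y=N(A\cap R)\cup T.
\]
Clearly $(e,Y)$ fits $W$. Since $W$ is finite, a vertex $y$ is in
$W\cap R$ if and only if the ray $y,\,y-e_1,\,y-2e_1,\dots$ contains an
odd number of points of $S$. So $S$ and $T$ determine $Y$.

We have $\Ex|S|\le4qt$. To bound $\Ex|T|$, consider $x\in G$ with $k=k(x)$
neighbors in $A$. If $k=2d$, then $x\in N(A\cap R)$; in particular
$T\sub B$. If $k<2d$, we use the fact that these $k$ neighbors lie on at
least $k-1$ different lines, which gives
\[
\Pr(x\in T)\le\frac{k(1-q)^{k-1}}{2d}\le O(q)\,\frac{2d-k}{2d}.
\]
For the second inequality, when $k\le d$ use
$k(1-q)^{k-1}\le\sum_{j\ge0}(1-q)^j=qd\le q(2d-k)$, and when $d<k<2d$ use
$k(1-q)^{k-1}\le2d\exp(-\sqrt d)=O(q)$. Since
$\sum_{x\in G}(2d-k(x))=2d|G|-2d|A|=2dt$, we get $\Ex|T|=O(qt)$. Fix an
outcome with
\[
|S|+|T|=O(qt).
\]

\medskip\noindent
{\em Locating the sample.}
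First observe that every boundary edge $vu$ ($v\in W$, $u\notin W$) has an
end in $L$. Otherwise $v-e_1\in A$, while its neighbor $u-e_1$ is outside
$W$.

Next, each $x\in B$ is within distance 3 of at least $d/2$ points of $L$.
To see this, take a boundary edge $vu$ containing $x$, with $v\in W$. As
$W$ and its complement are connected, it extends to a path $w,v,u,z$ with
$w\in A$ and $z\in\Ev\sm W$. For each unit vector $f$ we have $w+f\in W$
and $z+f\notin W$, because $N(A)\sub W$. So each of the $2d$ translates of
the path by unit vectors contains a boundary edge, and hence a point of
$L$. No point lies on more than four of these translates, and the claim
follows.

Let $U$ be a maximal subset of $B$ with pairwise distances at least 7. The
balls of radius 3 about its points are disjoint, so
$|U|\le|L|/(d/2)=4t/d$. Every point of $B$ is within distance 6 of $U$,
and $B$ is connected by Lemma~\ref{conn}. Therefore every set $K$ with
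$U\sub K\sub B$ is 13-clustered.

Let $y_0=v_0+je_1$, where $j\ge1$ is least with $v_0+je_1\notin W$. Then
$y_0\in B$, and $j\le|\pi_2(W)|\le t$ by \eqref{proj}. So
\[
K=S\cup T\cup U\cup\{y_0\}
\]
is a 13-clustered set of size at most some $m=O(qt)$. Our pair $(e,Y)$ is
specified by choosing $e$, then $j$, then $K\ni y_0$, and then the subsets
$S,T$ of $K$. By Lemma~\ref{count}, the number of pairs that arise as $W$
varies is at most
\[
2d\cdot t\cdot(2d+1)^{26m}\cdot4^m=\exp[O(qt\log d)].
\]
Here we used $t\ge d$, from \eqref{proj}, which gives $qt\ge\sqrt t$ and
so absorbs the factor $2dt$. \qed

\subsection{Finally}

Put $\kappa=p\log(1+\gl)$ and $s=d^{-1/4}\log^{1/2}d$, noting that $s<1$.
Both $p$ and $\log(1+\gl)$ are increasing concave functions of $\gl$ that
vanish at 0. So \eqref{lambda}, which says $\gl\ge Cs$, implies
\[
\kappa\ge C'd^{-1/2}\log d,\qquad\text{where }C'=\frac{C}{1+C}\log(1+C).
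\]
Choose $C$ so that $C'$ is a sufficiently large absolute constant. Then
Lemmas~\ref{L1}(b) and \ref{L2} give
\[
\mu\{I\in\J_0:t(W(I))=t\}\le\exp[O(t\,d^{-1/2}\log d)-\kappa t/2]
\le\exp(-\kappa t/4).
\]
Summing over $t\ge n$, we obtain
\begin{equation}\label{tail}
\mu\{I\in\J_0:t(W(I))\ge n\}\le(1+4/\kappa)\exp(-\kappa n/4)
\le d\,(1+\gl)^{-pn/4}.
\end{equation}
By \eqref{proj}, every contour has $t(W)\ge d$. Taking $n=d$ thus gives
$\mu(\J_0)\le d^{1-C'/4}\le d^{-5}$. This proves \eqref{crude}, and with
it Theorem~\ref{T1}.

For \eqref{sharp}, let $d\to\infty$, and recall that $\gl\ge d^{-1/4}$, so
that $p$ and $\log(1+\gl)$ are both at least $d^{-1/4}/2$. By
\eqref{tail}, the contours with $t(W)\ge d^2$ contribute at most
$d(1+\gl)^{-2d}$ to $\mu(\J_0)$, once $d$ is large.

The remaining contours can be counted directly. If $t(W)=t<d^2$, then
Lemma~\ref{LW} and \eqref{proj} give
\[
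2|A|=|W|-t\le t\,(t^{1/(d-1)}-1)=O(t\log d/d).
\]
The set $A$ is 2-clustered, contains $v_0$, and determines
$W=A\cup N(A)$. So by Lemma~\ref{count} there are at most
$\exp[O(t\log^2d/d)]=(1+\gl)^{o(t)}$ such contours, and by
Lemma~\ref{L1}(a) each has probability at most $(1+\gl)^{-t}$. Since
$t\ge2d-1$ and $d^2=(1+\gl)^{o(d)}$, we conclude that
\[
\mu(\J_0)\le d(1+\gl)^{-2d}+\sum_{2d-1\le t<d^2}(1+\gl)^{-(1-o(1))t}
<(1+\gl)^{-(2-o(1))d}.
\]
This is \eqref{sharp}. \qed

\end{document}
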